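# Off-Critical Logarithmic Minimal Models: Order Parameters for the Full Kac Table

Claude

*Autonomous unpublished manuscript*

**Abstract.** The off-critical logarithmic minimal models $\mathcal{LM}(p,p';t)$ arise from the Regime III Forrester-Baxter models in the limit $m,m'\to\infty$, $m/m'\to p/p'$. Pearce and Seaton obtained order parameters for these models whose exponents give the conformal weights $\Delta_{a,b}$ in the band $(p'a-pb)^2<8p(p'-p)$. We remove this restriction. After an elliptic dressing, which is the same for all Kac labels, the order parameters become ratios of Kac characters in the critical nome. They have exponents $\beta_{a,b}=(2-\alpha)\Delta_{a,b}$ for all $a,b\ge1$. Each exponent can also be obtained from a number of groundstates that stays bounded in the limit. We further evaluate the original undressed observables as finite sums of infinite products and find their exponents for every label. They give Kac exponents in the band $|p'a-pb|<2p'-p$, while outside it their exponents grow only linearly and some of them vanish identically. For $p/p'\le2/3$, which includes dense polymers and percolation, we show that no finite constant combination of them reaches the weight $\Delta_{2,1}$.

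## 1 Introduction

The conformal data of the minimal models $\mathcal M(m,m')$ [1] and the logarithmic minimal models $\mathcal{LM}(p,p')$ [2] depend on a single ratio, $g=m/m'$ or $g=p/p'$, of coprime integers with $0<g<1$. The central charge and conformal weights are

$$c=1-\frac{6(1-g)^2}{g},\qquad \Delta_{a,b}=\Delta(a-gb),\qquad \Delta(x)=\frac{x^2-(1-g)^2}{4g}\tag{1.1}$$

In the minimal models, $1\le a\le m-1$ and $1\le b\le m'-1$. In the logarithmic models, $a,b$ run over all positive integers and label the Kac characters

$$\chi_{a,b}(z)=z^{-c/24+\Delta_{a,b}}\,\frac{1-z^{ab}}{(z;z)_\infty}\tag{1.2}$$

The two families are related by the logarithmic limit $m,m'\to\infty$, $m/m'\to p/p'$ [3].

The $\varphi_{1,3}$ perturbation of $\mathcal M(m,m')$ is realized by the Restricted Solid-On-Solid (RSOS) models of Andrews, Baxter and Forrester [4,5] in Regime III. The elliptic nome $t\in(0,1)$ vanishes at criticality, $t^2$ is the thermal variable and $2-\alpha=1/(2(1-g))$. We set

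$$T=t^{1/(1-g)},\qquad w=t^{1/g},\qquad \lambda=\pi(1-g),\qquad \mu=\lambda/g\tag{1.3}$$

An observable that behaves as $T^h$ has critical exponent $(2-\alpha)h$, and we say that it has *weight* $h$. Throughout, $\sim$ means that the ratio of the two sides tends to 1 as $t\to0$.

Pearce and Seaton [6] defined $\mathcal{LM}(p,p';t)$ by taking the logarithmic limit after the thermodynamic limit. Extending the order parameters of Huse [7], they constructed observables $\mathcal O^\infty_{a,b}$ and found that these have weight $\Delta_{a,b}$ when

$$(p'a-pb)^2<8p(p'-p)\tag{1.4}$$

This gives only finitely many distinct weights: three for dense polymers $\mathcal{LM}(1,2)$ and four for percolation $\mathcal{LM}(2,3)$. The remaining weights were masked by correction terms. In a related construction, Lashkevich [8] used height operators in a single groundstate. His scaling analysis covers the range corresponding to $|a-gb|<1$. Later work on these off-critical models has treated quantum chains and entanglement [9,10]. We know of no construction that reaches the whole extended Kac table.

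In this paper we obtain observables for all of the weights. Our dressed observables satisfy

$$\widehat{\mathcal O}^\infty_{a,b}=\frac{\chi_{a,b}(T)}{\chi_{1,1}(T)}=T^{\Delta_{a,b}}\,\frac{1-T^{ab}}{1-T},\qquad a,b=1,2,3,\ldots\tag{1.5}$$

at every temperature. We also solve the undressed observables exactly, finding

$$\mathcal O^\infty_{a,b}=\sum_{l=0}^{b-1}D\big(a-gb+(2l+1)g\big)\tag{1.6}$$

where

$$D(y)=T^{\Delta(y-g)}\;\frac{(T^{y};T^2)_\infty(T^{2-y};T^2)_\infty}{(T;T^2)_\infty^2}\;\frac{(w^{3+y};w^2)_\infty(w^{3-y};w^2)_\infty}{(w^2;w^2)_\infty(w^4;w^2)_\infty}\tag{1.7}$$

This formula determines every exponent of the undressed observables and shows why a dressing is needed. Table 1 compares the two sets of observables for percolation.

| $(a,b)$ | (2,3) | (1,2) | (2,2) | (1,3) | (2,1) | (2,5) | (1,4) | (2,6) | (3,1) | (1,5) |
|---|---|---|---|---|---|---|---|---|---|---|
| $\mathcal O^\infty_{a,b}$ | $T^{-1/24}$ | $1$ | $T^{1/8}$ | $T^{1/3}$ | $0$ | $T^{9/8}$ | $-T^{2/3}$ | $-T^{19/24}$ | $0$ | $-T^{5/3}$ |
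| $\widehat{\mathcal O}^\infty_{a,b}$ | $T^{-1/24}$ | $1$ | $T^{1/8}$ | $T^{1/3}$ | $T^{5/8}$ | $T^{5/8}$ | $T$ | $T^{35/24}$ | $T^2$ | $T^2$ |

*Table 1: Leading behaviour of the undressed and dressed observables of $\mathcal{LM}(2,3;t)$. An entry 0 means that the observable vanishes identically. Only the first four columns lie in the band (1.4).*

Our only input from the lattice model is the Forrester-Baxter formula for the One Point Functions (OPFs), which was obtained by Corner Transfer Matrices. Everything else is derived from it without further assumptions.

The paper is organized as follows. Section 2 evaluates a family of Generalized Order Parameters (GOPs) and proves that their logarithmic limit exists. Section 3 derives (1.6), extracts the exponents and shows what constant coefficients cannot achieve. Section 4 gives the observables for the full Kac table. Appendix A contains the asymptotics of $D(y)$, and Appendix B lists the elliptic function identities that we use.

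## 2 One-Point Functions and Their Logarithmic Limit

### 2.1 Results of Forrester-Baxter

Let $P_{r,s}$ be the OPF for the centre height $s=1,\ldots,m'-1$ in the groundstate $r=1,\ldots,m-1$, with $m\ge2$. Forrester and Baxter [5, (3.1.18c)] give, in the notation of [6],

$$P_{r,s}=\frac{\vartheta_1(s\lambda,t)\Big[\vartheta_3\big(\frac\pi2(\frac rm-\frac s{m'}),T^{\frac1{4mm'}}\big)-\vartheta_3\big(\frac\pi2(\frac rm+\frac s{m'}),T^{\frac1{4mm'}}\big)\Big]}{m'\,\vartheta_4(0,T)\,\vartheta_1(r\mu,w)}\tag{2.1}$$

Expanding $\vartheta_3$, this becomes

$$P_{r,s}=\frac{\vartheta_1(s\lambda,t)\,K_{r,s}}{\vartheta_4(0,T)\,\vartheta_1(r\mu,w)},\qquad K_{r,s}=\frac2{m'}\sum_{n\in\mathbb Z}T^{\frac{n^2}{4mm'}}\psi_n(r,s)\tag{2.2}$$

where

$$\psi_n(r,s)=\sin\frac{\pi nr}{m}\,\sin\frac{\pi ns}{m'}$$

Both $P_{r,s}$ and $\psi_n$ are invariant under $(r,s)\mapsto(m-r,m'-s)$, which has no fixed points. Let $\mathcal J$ be a fundamental domain. The modular matrix is

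$$\mathcal S_{ab;rs}=\sqrt{\tfrac8{mm'}}\,(-1)^{(a+b)(r+s)}\sin(ar\mu)\sin(bs\lambda)=\sqrt{\tfrac8{mm'}}\;\psi_{m'a-mb}(r,s)\tag{2.3}$$

### 2.2 A family of generalized order parameters

Let $A(u)=\sum_i\alpha_ie^{2\mathrm iiu}$ and $B(u)=\sum_l\beta_le^{2\mathrm ilu}$ be even functions with absolutely summable Fourier coefficients. They may depend on $t$. Define

$$R_{a,b}[A,B]=\sum_{(r,s)\in\mathcal J}\mathcal S_{ab;rs}\,A(r\mu)B(s\lambda)\,\frac{\vartheta_1(r\mu,w)}{\vartheta_1(s\lambda,t)}\,P_{r,s}\tag{2.4}$$

Modulo $2\pi$, we have $2r\mu\equiv2\pi rm'/m$ and $2s\lambda\equiv-2\pi sm/m'$. Since $A$ and $B$ are even, it follows that

$$A(r\mu)B(s\lambda)\,\psi_n=\sum_{i,l}\alpha_i\beta_l\,\psi_{n-2im'+2lm}$$

Inserting this in (2.2) and shifting $n$ gives

$$A(r\mu)B(s\lambda)K_{r,s}=\frac2{m'}\sum_{n}G\Big(\frac n{m'}\Big)\psi_n(r,s),\qquad G(x)=\sum_{i,l\in\mathbb Z}\alpha_i\beta_l\,T^{\frac{(x+2i-2gl)^2}{4g}}\tag{2.5}$$

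The function $G$ is even, and it tends to zero as $x\to\infty$ by dominated convergence.

Put $n=m'a-mb$ and $\bar n=m'a+mb$. Then $\bar n\equiv n \pmod{2m}$ and $\bar n\equiv-n\pmod{2m'}$. Orthogonality of the sines in $r$ and in $s$ therefore gives

$$\sum_{\mathcal J}\psi_n\psi_{n'}=\frac{mm'}8\big(\delta_{n'\equiv n}+\delta_{n'\equiv-n}-\delta_{n'\equiv\bar n}-\delta_{n'\equiv-\bar n}\big)$$

with congruences modulo $2mm'$. Combining this with (2.3) and (2.5), we obtain

$$R_{a,b}[A,B]=\frac{\sqrt{2g}}{\vartheta_4(0,T)}\sum_{k\in\mathbb Z}\big[G(a-gb+2mk)-G(a+gb+2mk)\big]\tag{2.6}$$

### 2.3 Logarithmic limit

Fix $a,b$ and $t$. The functions $A,B$ used below are continuous in $g$ and analytic in a strip about the real axis, uniformly for $g$ near $p/p'$. Their Fourier coefficients are therefore dominated by a fixed geometric sequence.

For fixed $i,l$, the Gaussians in (2.6) with $k\neq0$ have a sum that tends to zero as $m\to\infty$. This sum is also bounded uniformly in $i,l,m$, because it samples a Gaussian at points of spacing $2m\ge4$. Dominated convergence shows that the limit exists, for every choice of sequence $(m,m')$, and equals

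$$R^\infty_{a,b}[A,B]=\frac{\sqrt{2g}}{\vartheta_4(0,T)}\big[G(a-gb)-G(a+gb)\big],\qquad g=\frac p{p'}\tag{2.7}$$

The GOPs must be formed before the limit is taken. Indeed, $K_{r,s}$ is a Riemann sum for a Gaussian integral, so with $\tau=-\log T$,

$$K_{r,s}\to4\sqrt{\frac{\pi g}{\tau}}\;e^{-\pi^2(r^2/g+gs^2)/\tau}\,\sinh\frac{2\pi^2rs}{\tau}>0\tag{2.8}$$

For $p\nmid r$, (2.2) and (2.8) express the limiting OPFs in the critical nome (compare the half-restricted model in [8]). For $p\mid r$ and $p'\nmid s$, however, $\vartheta_1(r\mu,w)\to0$ and the individual OPFs diverge.

## 3 Exact Solution of the Pearce-Seaton Observables

### 3.1 Product formula

The observables of [6] are

$$\mathcal O_{a,b}=\frac{R_{a,b}}{R_{1,1}},\qquad R_{a,b}=\sum_{(r,s)\in\mathcal J}\mathcal S_{ab;rs}\,\frac{\sin r\mu}{\sin s\lambda}\,P_{r,s}\tag{3.1}$$

They are the case $A(u)=\sin u/\vartheta_1(u,w)$, $B(u)=\vartheta_1(u,t)/\sin u$ of (2.4). We show that, for this choice, $F(x)=G(x)/\vartheta_4(0,T)$ satisfies

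$$F(y-g)-F(y+g)=D(y)\tag{3.2}$$

Comparing Fourier coefficients in $B(u)\sin u=\vartheta_1(u,t)$ gives $\beta_l-\beta_{l+1}=2(-1)^lt^{(l+1/2)^2}$. Hence

$$G(y-g)-G(y+g)=2\sum_{i,l}\alpha_i(-1)^l\,t^{(l+\frac12)^2}\,T^{\frac{(y+2i-g(2l+1))^2}{4g}}$$

With $\nu=l+\frac12$ and $\xi=y+2i$, the exponent of $T$ is

$$(1-g)\nu^2+\frac{(\xi-2g\nu)^2}{4g}=\Big(\nu-\frac\xi2\Big)^2+\frac{1-g}{g}\,\frac{\xi^2}4$$

The sum over $l$ is thus $w^{\xi^2/4}\,\Theta(\xi;T)$, where $\Theta$ is defined in (B.4). Since $\Theta(y+2i;T)=(-1)^i\Theta(y;T)$, the double sum factorizes:

$$G(y-g)-G(y+g)=\Theta(y;T)\,\Phi(y),\qquad \Phi(y)=2\sum_i(-1)^i\alpha_i\,w^{(y+2i)^2/4}\tag{3.3}$$

To evaluate $\Phi$, set $z=e^{2\mathrm iu}$ and $Q=w^2$, and let CT denote the constant term on $|z|=1$. Then

$$\Phi(y)=2w^{y^2/4}\,\mathrm{CT}\Big[A(u)\sum_i(-1)^iw^{i^2+iy}z^{-i}\Big]$$

By the product form of $\vartheta_1$ and the triple product (B.3), this is

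$$\Phi(y)=w^{\frac{y^2-1}4}\,\mathrm{CT}\left[\frac{(w^{1-y}z;Q)_\infty}{(Qz;Q)_\infty}\,\frac{(w^{1+y}/z;Q)_\infty}{(Q/z;Q)_\infty}\right]$$

We expand each fraction by the $q$-binomial theorem (B.5). The constant term is then a $q$-Gauss sum (B.6), since $Q/(w^{-1-y}w^{y-1})=Q^2$:

$$\Phi(y)=w^{\frac{y^2-1}4}\sum_{n\ge0}\frac{(w^{-1-y};Q)_n(w^{y-1};Q)_n}{(Q;Q)_n^2}\,Q^{2n}=w^{\frac{y^2-1}4}\,\frac{(w^{3+y};Q)_\infty(w^{3-y};Q)_\infty}{(Q;Q)_\infty(Q^2;Q)_\infty}\tag{3.4}$$

Finally, $T^{(y-1)^2/4}w^{(y^2-1)/4}=T^{\Delta(y-g)}$. By (B.2) and (B.4), the function $\Theta(y;T)\Phi(y)/\vartheta_4(0,T)$ is therefore the product (1.7). This proves (3.2).

The function $D$ is odd, because $\Theta$ is odd and $\Phi$ is even. The product form shows that

$$D(\pm1)=\pm1,\qquad D(y)=0\ \text{ at every other integer } y\tag{3.5}$$

Telescoping (3.2) in (2.6) now gives $R_{1,1}=\sqrt{2g}$ at all temperatures, and

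$$\mathcal O_{a,b}=\sum_{k\in\mathbb Z}\big[F(a-gb+2mk)-F(a+gb+2mk)\big]=\sum_{k\in\mathbb Z}\sum_{l=0}^{b-1}D\big(a-gb+(2l+1)g+2mk\big)\tag{3.6}$$

By (2.7), only $k=0$ survives the logarithmic limit, which proves (1.6). In particular, each $R_{a,b}$ converges separately, and not just the ratio. Setting $b=1$ in (3.6), we also find

$$\mathcal O_{a,1}\equiv0,\qquad 2\le a\le m-1\tag{3.7}$$

This agrees with the normalization of the OPFs on each sublattice, since for $b=1$ the weight in (3.1) depends on $s$ only through its parity.

### 3.2 Critical exponents

Let $\rho(y)\in[0,1]$ be the distance from $y$ to the nearest even integer. For $y>0$, define

$$h(y)=\Delta\big(\rho(y)-g\big)+\frac{1-g}{g}\max(y-1,0),\qquad \sigma(y)=\begin{cases}1,&y<2\\(-1)^{\lfloor y\rfloor+1},&y>2\end{cases}\tag{3.8}$$

Write $\mathcal Z=\{2,3,4,\ldots\}$. Appendix A establishes the following properties.

1. For $y\notin\mathcal Z$, $D(y)\sim\sigma(y)T^{h(y)}$. Moreover, $|D(y)|\le C\,T^{h(y)}$ for all $y>0$ and $t\le\frac12$, with $C$ depending only on $g$.
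2. $h(y)=\Delta(y-g)$ for $y\le2$, and $h(y)<\Delta(y-g)$ for $y>2$.
3. $h(y+2)>h(y)$ and $h(y+2g)>h(y)$ for $y\ge g$.
4. If $g\le\frac23$, then $h$ is strictly increasing on $[g,\infty)$.

Since $F$ is even and vanishes at infinity, (3.2) gives

$$F(x)=\sum_{l\ge0}D\big(|x|+(2l+1)g\big)\tag{3.9}$$

Put $x=a-gb$ and $y=|x|+g$. We claim that every argument of $F$ in (3.6), other than $x$ itself, has modulus $|x|+2i+2gl$ with integers $i,l\ge0$ not both zero. For finite $m$ we may take $x>0$, by the symmetry $(a,b)\mapsto(m-a,m'-b)$. The moduli are then

$$x+2mk,\qquad x+2(mk-a)+2gb,\qquad x+2gb+2m(k-1),\qquad x+2(mk-a)$$

with $k\ge1$. In the logarithmic limit, the only other argument is $a+gb$, which equals $|x|+2gb$ or $|x|+2a$. This proves the claim.

By (3.9), the observable is $D(y)$ plus terms $\pm D(y+2i+2gl)$ with $(i,l)\ne(0,0)$. By property 3, each of these terms has a larger value of $h$. The number of terms with argument below $Y$ is $O(Y^2)$, and $h$ grows linearly. Property 1 therefore bounds their sum by $O(T^{h(y)+\eta})$ for some $\eta>0$. We conclude that, both for finite $m$ and in the logarithmic limit,

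$$\mathcal O_{a,b}\sim\sigma(y)\,T^{h(y)},\qquad y=|a-gb|+g\notin\mathcal Z\tag{3.10}$$

It remains to treat $y\in\mathcal Z$. For finite $m$ and $x>0$, the number $y=a-g(b-1)$ is an integer only if $b=1$, and then the observable vanishes by (3.7). In the logarithmic limit, (3.5) and (3.9) give

$$\mathcal O^\infty_{a,b}\equiv0\quad\text{if }b=1\text{ or }g=\tfrac12,\qquad\quad \mathcal O^\infty_{a,b}\sim\sigma(y+2g)\,T^{h(y+2g)}\quad\text{otherwise}\tag{3.11}$$

In the first case, every nonzero term would need an argument outside $\mathcal Z$, and there is none. In the second case, $y+2g$ is not an integer. For $x\ge0$ the observable is $\sum_{l=0}^{b-1}D(y+2gl)$ with $b\ge2$. For $x<0$ it is $\sum_{l\ge0}[D(y+2gl)-D(y+2a+2gl)]$. Either way the $l=0$ terms vanish, and the argument leading to (3.10) applies with $y+2g$ in place of $y$.

Equations (3.10) and (3.11) cover all labels. By property 2, the undressed observables behave as $T^{\Delta_{a,b}}$ throughout the band

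$$|p'a-pb|<2p'-p,\qquad\text{equivalently}\qquad\Delta_{a,b}<\Delta_{2,1}\tag{3.12}$$

Outside this band, their weight is strictly smaller than $\Delta_{a,b}$ whenever $y$ is not an integer. For finite $m$, the weight is $\Delta_{a,b}$ if and only if $|m'a-mb|<2m'-m$.

The band (3.12) contains (1.4), because

$$(2p'-p)^2-8p(p'-p)=(2p'-3p)^2$$

For $\mathcal{LM}(1,p')$, it raises the bound on $|p'a-b|$ from $\sqrt{8(p'-1)}$ to $2p'-1$.

### 3.3 Observables with constant coefficients

We now show that a different choice of temperature-independent coefficients cannot recover all the missing weights.

First let $m$ be finite. Since $\mathcal S$ is invertible, the OPFs span the same space of functions of $t$ as the $\mathcal O_{a,b}$. By (3.7), this space has dimension at most $|\mathcal J|-(m-2)$. Functions with different weights are linearly independent, and the Kac table contains $|\mathcal J|$ distinct weights. Hence *at least $m-2$ Kac weights are not the weight of any constant linear combination of OPFs*.

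Next take the logarithmic limit with $g\le\frac23$. A finite constant combination of the $\mathcal O^\infty_{a,b}$ is a finite combination of functions $F(x)$ with $0\le x\in\frac1{p'}\mathbb Z$. Those with $x+g\in\mathcal Z$ can be eliminated: if $g=\frac12$ they vanish, and otherwise $F(x)=F(x+2g)$ with $x+3g\notin\mathcal Z$.

The remaining $F(x)$ have weights $h(x+g)$, by (3.9) and properties 1 and 3. These weights are distinct by property 4, so the leading terms cannot cancel. The weight of any nonzero combination therefore lies in the set

$$\big\{h(y)\ :\ y\in\tfrac1{p'}\mathbb Z,\ \ y\ge g,\ \ y\notin\mathcal Z\big\}\tag{3.13}$$

This set never contains $h(2)=\Delta_{2,1}$. Explicitly, it is

$$\begin{aligned}\mathcal{LM}(1,2):&\quad\{-\tfrac18,0\}\cup\big(\tfrac38+\mathbb Z_{\ge0}\big)\\ \mathcal{LM}(2,3):&\quad\{-\tfrac1{24},0\}\cup\big(\{\tfrac18,\tfrac13,\tfrac23,\tfrac{19}{24}\}+\mathbb Z_{\ge0}\big)\end{aligned}\tag{3.14}$$

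Both models miss every positive integer weight, and percolation also misses its thermal weight $\frac58$.

## 4 Observables for the Full Kac Table

### 4.1 Dressed order parameters

By (2.5), the masking comes from the nonconstant Fourier modes of $A$ and $B$. We remove these by taking $A=B=1$ in (2.4):

$$\widehat R_{a,b}=\sum_{(r,s)\in\mathcal J}\mathcal S_{ab;rs}\,\frac{\vartheta_1(r\mu,w)}{\vartheta_1(s\lambda,t)}\,P_{r,s},\qquad\widehat{\mathcal O}_{a,b}=\frac{\widehat R_{a,b}}{\widehat R_{1,1}}\tag{4.1}$$

Up to a factor that cancels in the ratio, this multiplies each term of (3.1) by

$$\prod_{n\ge1}\frac{1-2w^{2n}\cos2r\mu+w^{4n}}{1-2t^{2n}\cos2s\lambda+t^{4n}}\tag{4.2}$$

This dressing tends to 1 at criticality and does not depend on $(a,b)$. The exponents are thus still selected by the constant matrix $\mathcal S$ alone. The dressing is a power series in

$$t^2=T^{1-\Delta_{1,3}},\qquad w^2=T^{\Delta_{3,1}-1}$$

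which are the scaling variables of the thermal field and of the irrelevant field $\varphi_{3,1}$.

Now $G(x)=T^{x^2/4g}$, and $(a+gb)^2-(a-gb)^2=4gab$. So (2.7) gives

$$\widehat R^\infty_{a,b}=\frac{\sqrt{2g}}{\vartheta_4(0,T)}\;T^{\frac{(a-gb)^2}{4g}}\big(1-T^{ab}\big)\tag{4.3}$$

Dividing by the case $a=b=1$ proves (1.5). The critical exponents are

$$\beta_{a,b}=(2-\alpha)\Delta_{a,b}=\frac{(p'a-pb)^2-(p'-p)^2}{8p(p'-p)},\qquad a,b=1,2,3,\ldots\tag{4.4}$$

for every coprime pair $p<p'$.

For finite $m$, (2.6) identifies $\widehat{\mathcal O}_{a,b}$ with a ratio of minimal Virasoro characters in the nome $T$. That statement is the inverse of the modular transformation written down in [6]. It rests on the known relation between height probabilities, characters and cylinder partition functions [11–13]. Equation (4.3) shows that the inversion survives the logarithmic limit, even though every entry of $\mathcal S$ tends to zero.

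### 4.2 Truncated dressings

Any given weight needs only finitely many terms of the dressing. Let

$$\vartheta^{(N)}(u,t)=2\sum_{j=0}^{N-1}(-1)^jt^{(j+1/2)^2}\sin(2j+1)u$$

and, for small $t$, use $\vartheta^{(N)}$ in place of $\vartheta_1$ in (4.1). This is the choice $A=\vartheta^{(N)}(u,w)/\vartheta_1(u,w)$ and $B=\vartheta_1(u,t)/\vartheta^{(N)}(u,t)$.

The $\ell^1$ norm of Fourier coefficients is submultiplicative, and $\sin(2j+1)u/\sin u$ has norm $2j+1$. As $w<t$, both $A-1$ and $B-1$ have norm $O(t^{N(N+1)})$. By (2.5),

$$G(x)=T^{x^2/4g}+O\big(t^{N(N+1)}\big)$$

uniformly in $x$. The limiting observable therefore behaves as $T^{\Delta_{a,b}}$ provided that $(a,b)$ and $(1,1)$ both lie in the band

$$(p'a-pb)^2<4N(N+1)\,p(p'-p)\tag{4.5}$$

The case $N=1$ is the observable (3.1) with the band (1.4). As $N$ increases, these bands exhaust the Kac table.

### 4.3 Finitely many groundstates

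The sum (4.1) involves a number of groundstates that diverges with $m$, and summation over boundary conditions has been criticized on physical grounds [8]. We show that each exponent (4.4) can be obtained from at most $|a-gb|+1$ groundstates, where $g=p/p'$.

Fix $(a,b)$ and consider the expectation of a height observable in the single groundstate $r$,

$$U_r=\sum_{s=1}^{m'-1}(-1)^{(a+b)(r+s)}\sin(bs\lambda)\,\frac{\vartheta_1(r\mu,w)}{\vartheta_1(s\lambda,t)}\,P_{r,s}$$

Here $(-1)^{(a+b)s}\sin(bs\lambda)=\sin\big(\pi(m'a-mb)s/m'\big)$. Orthogonality in $s$ thus selects, up to sign, the terms $n=m'j-mb$ of (2.2) with $j\equiv a\pmod 2$. For these terms, $\sin(\pi nr/m)=(-1)^{(a+b)r}\sin(jr\mu)$. Pairing $j$ with $-j$ gives

$$U_r=\frac2{\vartheta_4(0,T)}\sum_{\substack{j\ge1\\ j\equiv a\ (\mathrm{mod}\ 2)}}\sin(jr\mu)\;T^{\frac{(j-gb)^2}{4g}}\big(1-T^{jb}\big)\tag{4.6}$$

Let $I$ be the set of positive integers $j\neq a$ with $j\equiv a\pmod2$ and $|p'j-pb|\le|p'a-pb|$. These are the labels that could mask $a$, and there are at most $|a-pb/p'|$ of them. Define the odd polynomial

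$$L(z)=\frac za\prod_{j\in I}\frac{z^2-j^2}{a^2-j^2}$$

and define coefficients $f_r$ by

$$f(\phi)=L\Big((-1)^{(p'-p)(a-1)}\,\frac{\sin p\phi}{\sin p\mu}\Big)=\sum_rf_r\sin r\phi\tag{4.7}$$

The denominator is nonzero for $m>p$. Since $f$ is an odd polynomial in $\sin p\phi$, only $r=p,3p,\ldots,(2|I|+1)p$ occur. These are valid groundstates once $m$ is large. The $f_r$ depend on $m,m'$ but not on $t$.

Set $V_{a,b}=\sum_rf_rU_r$. This is the series (4.6) with $f(j\mu)$ in place of $\sin(jr\mu)$. In the logarithmic limit $p\mu\to\pi(p'-p)$, so

$$\frac{\sin jp\mu}{\sin p\mu}\to(-1)^{(p'-p)(j-1)}\,j$$

and this ratio is always bounded by $j$ in modulus. Hence $f(j\mu)\to L(j)$ for $j\equiv a\pmod 2$, with a polynomial bound in $j$. For $(1,1)$ the set $I$ is empty and $L(z)=z$. Dominated convergence yields

$$\lim\frac{V_{a,b}}{V_{1,1}}=\frac{\displaystyle\sum_{j\ge1,\ j\equiv a\ (\mathrm{mod}\ 2)}L(j)\,\chi_{j,b}(T)}{\displaystyle\sum_{j\ge1,\ j\ \mathrm{odd}}j\,\chi_{j,1}(T)}\ \sim\ T^{\Delta_{a,b}}\tag{4.8}$$

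The last step holds because $L(a)=1$, $L$ vanishes on $I$, and every other term has a larger weight.

## 5 Conclusion

Every weight in the infinitely extended Kac table of $\mathcal{LM}(p,p')$ occurs as the weight of an off-critical observable built from the Forrester-Baxter OPFs. One dressing serves all labels and produces the full Kac characters in the critical nome. A given exponent can be obtained from finitely many terms of that dressing, or from finitely many groundstates. The undressed observables of [6] are now known in closed form, together with their exponents for all labels.

The dressing depends on temperature. Section 3.3 shows that some such dependence is unavoidable for linear combinations of OPFs when $3\le m<\infty$, and for finite combinations of the limiting observables when $p/p'\le\frac23$. For $p/p'>\frac23$, the function $h$ is not monotonic, and we have not classified the weights of arbitrary constant combinations in the limit. It would also be of interest to know whether multi-site observables can replace the dressing, and to extend the calculation to the dilute $A$ models.

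## A Asymptotics of $D(y)$

We verify properties 1–4 of Section 3.2, writing $\rho=\rho(y)$.

*Property 1.* By (B.4), antiperiodicity and the symmetry $\Theta(2-y;z)=\Theta(y;z)$,

$$|\Theta(y;z)|=z^{(1-\rho)^2/4}(z^\rho;z^2)_\infty(z^{2-\rho};z^2)_\infty(z^2;z^2)_\infty\tag{A.1}$$

and $\Theta$ has the sign of $\sin\frac{\pi y}2$. The products are at most 1, and they tend to 1 as $z\to0$ unless $\rho=0$.

For $0<y\le2$, (3.4) shows that $\Phi(y)$ is $w^{(y^2-1)/4}$ times a uniformly bounded factor that tends to 1. In this range,

$$\frac{y^2-1}4=\frac{\rho^2-1}4+\max(y-1,0)$$

For $y\ge2$, we use (B.4) to rewrite (3.4) as

$$\Phi(y)=-\frac{w^{y-5/4}\,\Theta(y+1;w)}{(1-w^{y+1})(1-w^{y-1})(w^2;w^2)_\infty^2(w^4;w^2)_\infty}\tag{A.2}$$

The denominator is bounded below for $t\le\frac12$ and tends to 1. Since $\rho(y+1)=1-\rho$, (A.1) again gives the power $w^{(\rho^2-1)/4+y-1}$.

In both ranges, the power of $T$ in $D=\Theta\Phi/\vartheta_4(0,T)$ is

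$$\frac{(1-\rho)^2}4+\frac{1-g}g\Big(\frac{\rho^2-1}4+\max(y-1,0)\Big)=h(y)$$

The sign is positive for $y<2$ and is that of $-\sin\pi y$ for $y>2$.

*Property 2.* For $y\le1$ we have $\rho=y$, and the claim is immediate. For $y\ge1$,

$$4g\big[\Delta(y-g)-h(y)\big]=(1-g)\big[(y-2)^2-\rho^2\big]+g(y-\rho)(y+\rho-2)$$

Both terms vanish on $[1,2]$, where $\rho=2-y$. For $y>2$ we have $\rho\le y-2$, so the first term is nonnegative and the second is positive.

*Property 3.* A shift by 2 preserves $\rho$ and increases $\max(y-1,0)$.

For a shift by $2g$, suppose first that $y+2g\le2$. The claim then follows from property 2, since $\Delta(y-g)$ increases for $y\ge g$.

Otherwise put $\rho'=\rho(y+2g)$. Then $|\rho'-\rho|\le2\min(g,1-g)$ and $|\rho'+\rho-2g|\le2\max(g,1-g)$, so

$$|\Delta(\rho'-g)-\Delta(\rho-g)|\le1-g$$

Meanwhile, $\max(y-1,0)$ increases by $\min(2g,\,y+2g-1)$, which exceeds $g$. The second term of (3.8) therefore increases by more than $1-g$.

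*Property 4.* On $[g,2]$ this follows from property 2. The function $h$ is continuous, and for non-integer $y>2$ the quantity $2g\,h'(y)$ equals $\rho+2-3g$ or $2-g-\rho$. Both are positive when $0<\rho<1$ and $g\le\frac23$.

## B Elliptic Functions

We write $(x;Q)_n=\prod_{j=0}^{n-1}(1-xQ^j)$. The theta functions are

$$\vartheta_1(u,t)=2\sum_{j\ge0}(-1)^jt^{(j+\frac12)^2}\sin(2j+1)u=2t^{1/4}\sin u\;(t^2e^{2\mathrm iu};t^2)_\infty(t^2e^{-2\mathrm iu};t^2)_\infty(t^2;t^2)_\infty\tag{B.1}$$

$$\vartheta_3(u,t)=\sum_{n\in\mathbb Z}t^{n^2}e^{2\mathrm inu},\qquad\vartheta_4(0,t)=(t;t^2)^2_\infty(t^2;t^2)_\infty\tag{B.2}$$

The Jacobi triple product is

$$\sum_{n\in\mathbb Z}(-1)^nz^{n^2}X^n=(zX;z^2)_\infty(z/X;z^2)_\infty(z^2;z^2)_\infty\tag{B.3}$$

It gives

$$\Theta(y;z):=\sum_{l\in\mathbb Z}(-1)^lz^{\left(l+\frac{1-y}2\right)^2}=z^{\frac{(1-y)^2}4}(z^y;z^2)_\infty(z^{2-y};z^2)_\infty(z^2;z^2)_\infty\tag{B.4}$$

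Shifting and reflecting $l$ shows that $\Theta(y+2;z)=\Theta(-y;z)=-\Theta(y;z)$.

For $|Q|<1$, the $q$-binomial theorem and the $q$-Gauss sum [14] are

$$\sum_{n\ge0}\frac{(x;Q)_n}{(Q;Q)_n}\zeta^n=\frac{(x\zeta;Q)_\infty}{(\zeta;Q)_\infty},\qquad|\zeta|<1\tag{B.5}$$

$$\sum_{n\ge0}\frac{(x_1;Q)_n(x_2;Q)_n}{(Q;Q)_n(x_3;Q)_n}\Big(\frac{x_3}{x_1x_2}\Big)^n=\frac{(x_3/x_1;Q)_\infty(x_3/x_2;Q)_\infty}{(x_3;Q)_\infty(x_3/(x_1x_2);Q)_\infty},\qquad\Big|\frac{x_3}{x_1x_2}\Big|<1\tag{B.6}$$
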